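\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the conjectures by Lu and Wenzel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Wenzel conjectured a common extension of the BW inequality and the DDVV inequality. Ge, Li, Lu and Zhou found several equivalent forms of the conjecture, verified it in three special cases, and obtained weaker bounds in general. We prove the conjecture for all real and complex matrices, which gives their four main theorems at once. The proof is an induction on the rank, and it uses only the singular value decomposition and the Jacobi identity.
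\end{abstract}

\maketitle

\section{Introduction}

The B\"ottcher--Wenzel (BW) inequality states that
$$\|[X,Y]\|^2\leq 2\|X\|^2\|Y\|^2$$
for square matrices $X,Y$, where $[X,Y]=XY-YX$ and $\|X\|^2=\Tr XX^*$. It was conjectured in \cite{BW05} and proved for real matrices by Vong and Jin \cite{VJ08} and by Lu \cite{Lu11}. For complex matrices see B\"ottcher and Wenzel \cite{BW08} and Audenaert \cite{Au10}. The DDVV inequality is the estimate \eqref{ddvv} below for real symmetric matrices. It arose in submanifold geometry \cite{DDVV99} and was proved by Lu \cite{Lu11} and by Ge and Tang \cite{GT08}.

Seeking one statement behind both, Lu and Wenzel \cite{LW16,LW17} made three conjectures. Let $n\geq2$, and let $M(n,\mathbb K)$ denote the $n\times n$ matrices over $\mathbb K=\mathbb R$ or $\mathbb C$. For $X\in M(n,\mathbb K)$, let $\lambda_1(T_X)\geq\lambda_2(T_X)\geq\cdots$ be the eigenvalues of the positive semi-definite operator
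$$T_X:M(n,\mathbb K)\longrightarrow M(n,\mathbb K),\qquad T_X(Y)=[X^*,[X,Y]].$$

\begin{conj}\label{c1}
If $B_1,\dots,B_m\in M(n,\mathbb K)$ and $\Tr(B_\alpha[B_\gamma,B_\beta])=0$ for all $\alpha,\beta,\gamma$, then
\begin{equation}\label{ddvv}
\sum_{\alpha,\beta=1}^m\|[B_\alpha,B_\beta]\|^2\leq\Big(\sum_{\alpha=1}^m\|B_\alpha\|^2\Big)^2.
\end{equation}
\end{conj}

\begin{conj}[LW Conjecture]\label{c2}
Let $B,B_2,\dots,B_m\in M(n,\mathbb K)$ satisfy
\begin{enumerate}[\rm (i)]
\item $\Tr(B_\alpha B_\beta^*)=0$ for $2\leq\alpha\neq\beta\leq m$;
\item $\Tr(B_\alpha[B,B_\beta])=0$ for $2\leq\alpha,\beta\leq m$.
\end{enumerate}
Then the following holds with $c=1$:
\begin{equation}\label{lw}
\sum_{\alpha=2}^m\|[B,B_\alpha]\|^2\leq\Big(c\max_{2\leq\alpha\leq m}\|B_\alpha\|^2+\sum_{\alpha=2}^m\|B_\alpha\|^2\Big)\|B\|^2.
\end{equation}
\end{conj}

\begin{conj}\label{c3}
If $\|X\|=1$, then $\lambda_1(T_X)+\lambda_3(T_X)\leq3$.
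\end{conj}

They also asked for the best bound on $\sum_{i=1}^k\lambda_{2i-1}(T_X)$. Ge, Li, Lu and Zhou \cite{GLLZ20} introduced the complex versions and added three more conjectures.

\begin{conj}\label{c4}
If $\|X\|=1$ and $2k\leq n^2$, then $\sum_{i=1}^{2k}\lambda_i(T_X)\leq2k+2$.
\end{conj}

\begin{conj}\label{c5}
If $\|X\|=1$, then for every $r$ the sum $\sum_{i=1}^r\lambda_i(T_X)$ is at most the sum of the first $r$ terms of the sequence $2,2,1,\dots,1,0,\dots,0$, in which $1$ occurs $2n-4$ times.
\end{conj}

\begin{conj}\label{c6}
Condition {\rm(i)} of Conjecture \ref{c2} alone implies \eqref{lw} with $c=2$.
\end{conj}

The main results of \cite{GLLZ20} are its Theorems 1.1--1.4, which say the following for $\|X\|=1$.
\begin{enumerate}[(a)]
\item Conjectures \ref{c2}, \ref{c4}, \ref{c5} and \ref{c6} are equivalent, and they imply Conjectures \ref{c1} and \ref{c3}.
\item The conjectures hold if $X$ is normal, if $\rank X=1$, or if $n\leq3$.
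\item $\lambda_1(T_X)+\lambda_3(T_X)\leq2+\sqrt{10}/2$.
\item $\sum_{i=1}^{2k}\lambda_i(T_X)\leq2k+1+2\sqrt k$.
\end{enumerate}
The general case is listed as open in the survey \cite{GLTZ24} and is still treated as a conjecture in \cite[Remark 5.5]{Fox26}. We know of no earlier proof. We obtain it from a single inequality.

\begin{thm}\label{main}
If $X\in M(n,\mathbb C)$ and $Y_1,\dots,Y_r\in M(n,\mathbb C)$ are orthonormal, then
\begin{equation}\label{maineq}
\sum_{\alpha=1}^r\|[X,Y_\alpha]\|^2\leq(r+2)\|X\|^2.
\end{equation}
Equivalently, $\sum_{i=1}^r\lambda_i(T_X)\leq(r+2)\|X\|^2$ for $1\leq r\leq n^2$.
\end{thm}

\begin{thm}\label{all}
Conjectures \ref{c1}--\ref{c6} are true over $\mathbb R$ and over $\mathbb C$. For $2k\leq n^2$, the maximum of $\sum_{i=1}^k\lambda_{2i-1}(T_X)$ over $\|X\|=1$ is $\min\{k+1,n\}$.
\end{thm}

Theorem \ref{all} contains (a) and (b), and it sharpens (c) and (d). In \cite{GLLZ20} each case of (b) has its own argument, and the proofs draw on Kronecker products, Lidskii's inequalities, a lemma from \cite{Lu11} and the BW inequality. None of these is needed here. We check \eqref{maineq} directly in rank one. We then show that, at a suitable maximum point, deleting the largest singular value of $X$ cannot decrease the ratio of the two sides.

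The closest earlier argument is that of Fox \cite{Fox26}. He combines second order conditions at a maximum with the Jacobi identity to prove the BW inequality, which is the case $r=2$, in every complex simple Lie algebra. Summing a second variation over a family of directions is a familiar device from the work of Lawson and Simons \cite{LS73}. Proposition \ref{key} was suggested by the Anderson--Morley bound \cite{AM85} for the Laplacian of a graph.

Section \ref{s2} contains two lemmas. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{all} is deduced from it in Section \ref{s4}.

\section{Preliminaries}\label{s2}

For real $X$, complexification does not change the eigenvalues of $T_X$, so it suffices to work over $\mathbb C$. We write $\langle X,Y\rangle=\Tr XY^*$ and $\Phi_X(Y)=[X,Y]$. Then $\Phi_X^*=\Phi_{X^*}$ and $T_X=\Phi_X^*\Phi_X$. We often use that $\Tr(X[Y,Z])=\Tr([X,Y]Z)$ is alternating in $X,Y,Z$.

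Let $A$ be an operator on a finite-dimensional Hermitian space, with Frobenius norm $\|A\|$ and singular values $\sigma_1\geq\sigma_2\geq\cdots$. Put $N_r(A)=\sigma_1^2+\dots+\sigma_r^2$. By Ky Fan's maximum principle (see \cite{Bh97}), $N_r(A)$ is the maximum of $\sum_{i=1}^r|Ae_i|^2$ over orthonormal $e_1,\dots,e_r$. Since $N_r(\Phi_X)=\sum_{i=1}^r\lambda_i(T_X)$, the two forms of Theorem \ref{main} agree. Taking an orthonormal basis with $e_i\in\ker B$ for $i>r$, we also get the Eckart--Young inequality
\begin{equation}\label{ey}
N_r(A)\geq\|A\|^2-\|A-B\|^2\qquad\text{if }\rank B\leq r.
\end{equation}

Let $\mathbb E_t$ denote the mean over the circle $|z|=t$ in $\mathbb C$. For a polynomial with operator coefficients,
\begin{equation}\label{mean}
\mathbb E_t\|C_0+zC_1+z^2C_2\|^2=\|C_0\|^2+t^2\|C_1\|^2+t^4\|C_2\|^2.
\end{equation}

\begin{lem}\label{var}
Let $A=\sum_i\sigma_iu_iv_i^*$ be a singular value decomposition with $\sigma_r>0$, and put $P=\sum_{i\leq r}u_iu_i^*$ and $Q=\sum_{i\leq r}v_iv_i^*$. If $A(z)=A+zD+z^2D'$, then as $t\to0$,
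$$\mathbb E_tN_r(A(z))\geq N_r(A)+t^2\big(\|D\|^2-\|(I-P)D(I-Q)\|^2\big)+O(t^4).$$
\end{lem}

\begin{proof}
Put $A_0=\sum_{i\leq r}\sigma_iu_iv_i^*$ and $G=\sum_{i\leq r}\sigma_i^{-1}v_iu_i^*$, so that $A_0G=P$ and $GA_0=Q$. The operator
$$B(z)=(I+zDG)\,A_0\,\big(I+zGD(I-Q)\big)$$
has rank at most $r$, and
$$A(z)-B(z)=(A-A_0)+z(I-P)D(I-Q)+z^2D''$$
for some $D''$. Apply \eqref{ey} to $A(z)$ and $B(z)$, average by \eqref{mean}, and note that $\|A\|^2-\|A-A_0\|^2=N_r(A)$.
\end{proof}

The second lemma is due to Lu \cite{Lu11}; see also \cite[Section 2]{GLLZ20}.

\begin{lem}\label{pair}
The map $S(Y)=[X,Y]^*$ sends each eigenspace of $T_X$ with eigenvalue $\lambda>0$ onto itself, and this eigenspace has even dimension.
\end{lem}

\begin{proof}
The map $S$ is conjugate-linear and $S^2=-T_X$. So it preserves the eigenspace and is invertible there. The alternating form $\Tr([X,Y]Y')$ is nondegenerate on the eigenspace, since it equals $\lambda\|Y\|^2$ when $Y'=S(Y)$.
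\end{proof}

\section{Proof of the eigenvalue inequality}\label{s3}

We begin with rank one.

\begin{lem}\label{one}
Inequality \eqref{maineq} holds if $\rank X=1$.
\end{lem}

\begin{proof}
We may take $X=uv^*$ with unit vectors $u,v$. For any $Y$, put $a=v^*Yv$ and $b=u^*Yu$. Then
$$\|[X,Y]\|^2=|v^*Y|^2+|Yu|^2-2\re(a\bar b).$$
In suitable orthonormal bases, $v^*Y$ and $Yu$ are a row and a column of $Y$ that meet in the entry $v^*Yu$. Also $-2\re(a\bar b)\leq\frac12|a-b|^2$. Hence
$$\|[X,Y]\|^2\leq\|Y\|^2+|\langle Y,vu^*\rangle|^2+\tfrac12|\langle Y,vv^*-uu^*\rangle|^2.$$
Sum over $Y=Y_1,\dots,Y_r$. Since $\|vu^*\|=1$ and $\|vv^*-uu^*\|^2\leq2$, Bessel's inequality bounds the result by $r+1+1$.
\end{proof}

Now let $\|X\|=1$. Let $W$ be the span of the eigenvectors of $T_X$ with eigenvalue greater than $1$, and suppose $r=\dim W\geq1$. Choose an orthonormal basis $Y_1,\dots,Y_r$ of $W$, and put
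$$X_\alpha=[X,Y_\alpha],\qquad F=\sum_\alpha\|X_\alpha\|^2=N_r(\Phi_X).$$
In Lemma \ref{var} for $A=\Phi_X$, the operator $Q$ projects onto $W$ and $P$ projects onto $[X,W]$. By Lemma \ref{pair}, the $Y_\alpha^*$ form an orthonormal basis of $[X,W]$. So for $D=\Phi_Z$, the coefficient of $t^2$ in Lemma \ref{var} is
\begin{equation}\label{L}
\begin{aligned}
L(Z)&:=\|\Phi_ZQ\|^2+\|\Phi_Z^*P\|^2-\|P\Phi_ZQ\|^2\\
&=2\sum_\beta\|[Z,Y_\beta]\|^2-\sum_{\alpha,\beta}\big|\Tr(Z[Y_\alpha,Y_\beta])\big|^2.
\end{aligned}
\end{equation}

\begin{prop}\label{key}
$\sum_\gamma L(X_\gamma)\geq F^2$.
\end{prop}

\begin{proof}
Put $C_{\alpha\beta}=[X_\alpha,Y_\beta]$. By the Bessel inequality and the Jacobi identity,
$$\begin{aligned}
\sum_\gamma\big|\Tr(X_\gamma[Y_\alpha,Y_\beta])\big|^2
&=\sum_\gamma\big|\Tr(Y_\gamma[X,[Y_\alpha,Y_\beta]])\big|^2\\
&\leq\|[X,[Y_\alpha,Y_\beta]]\|^2=\|C_{\alpha\beta}-C_{\beta\alpha}\|^2.
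\end{aligned}$$
Therefore
\begin{equation}\label{k1}
\sum_\gamma L(X_\gamma)\geq\sum_{\alpha,\beta}\big(2\|C_{\alpha\beta}\|^2-\|C_{\alpha\beta}-C_{\beta\alpha}\|^2\big)=2\sum_{\alpha,\beta}\langle C_{\alpha\beta},C_{\beta\alpha}\rangle.
\end{equation}

We claim that the right side is $\|M\|^2$, where $M=\sum_\alpha[X_\alpha,Y_\alpha^*]$. The Jacobi identity gives
$$\Tr([A,B][C,D])=\Tr([A,C][B,D])-\Tr([A,D][B,C]).$$
Since $M^*=\sum_\beta[Y_\beta,X_\beta^*]$, it follows that
\begin{equation}\label{k2}
\|M\|^2=\sum_{\alpha,\beta}\Tr\big([X_\alpha,Y_\beta][Y_\alpha^*,X_\beta^*]\big)-\sum_{\alpha,\beta}\Tr\big([X_\alpha,X_\beta^*][Y_\alpha^*,Y_\beta]\big).
\end{equation}
The first sum is $\sum_{\alpha,\beta}\langle C_{\alpha\beta},C_{\beta\alpha}\rangle$. By Lemma \ref{pair} we have $X_\beta^*\in W$, so
$$X_\beta^*=\sum_\gamma\overline{\Tr(X[Y_\beta,Y_\gamma])}\;Y_\gamma.$$
These coefficients are skew-symmetric in $\beta,\gamma$, which gives $\sum_\beta X_\beta^*\otimes Y_\beta=-\sum_\beta Y_\beta\otimes X_\beta^*$. Thus the second sum in \eqref{k2} is the negative of the first, and the claim follows.

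Finally,
$$\langle M,X\rangle=\sum_\alpha\Tr(X_\alpha[Y_\alpha^*,X^*])=\sum_\alpha\|X_\alpha\|^2=F.$$
As $\|X\|=1$, we get $\|M\|^2\geq F^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On matrices of norm $1$, consider the continuous function
$$f(X)=\sum_i\max\{\lambda_i(T_X)-1,\,0\}=\max_{0\leq r\leq n^2}\big(N_r(\Phi_X)-r\big).$$
The theorem says that $f\leq2$. We prove this on the compact set
$$\Omega_m=\{X:\|X\|=1,\ \rank X\leq m\}$$
by induction on $m$. The case $m=1$ is Lemma \ref{one}.

Let $m\geq2$ and $\varepsilon>0$, and let $X$ maximize $f+\varepsilon N_1$ on $\Omega_m$. It suffices to show that $f(X)\leq2$, for then $f\leq2+\varepsilon$ on $\Omega_m$ and $\varepsilon$ is arbitrary. We may assume that $f(X)>0$ and $\rank X\geq2$. Define $r,Y_\alpha,X_\alpha,F$ as above, so that $f(X)=F-r$.

Split off the first term of a singular value decomposition:
$$X=\sigma uv^*+X',\qquad \sigma^2=N_1(X),\qquad \|X'\|^2=1-\sigma^2>0,\qquad\rank X'\leq m-1.$$
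For $Z\in\Omega_m$ we have $N_r(\Phi_Z)\leq f(Z)+r$. So the choice of $X$ and homogeneity give
\begin{equation}\label{max}
N_r(\Phi_Z)+\varepsilon N_1(Z)\leq(F+\varepsilon\sigma^2)\|Z\|^2\qquad\text{whenever }\rank Z\leq m,
\end{equation}
with equality at $Z=X$. Substitute
$$Z=(I-zY_\gamma)X(I+zY_\gamma)=X+zX_\gamma-z^2Y_\gamma XY_\gamma$$
and average over $|z|=t$. Apply Lemma \ref{var} to both terms on the left of \eqref{max}, and \eqref{mean} to the right. The constant terms cancel. Dividing by $t^2$ and letting $t\to0$, we obtain
\begin{equation}\label{second}
L(X_\gamma)+\varepsilon\big(\|X_\gamma\|^2-\|pX_\gamma q\|^2\big)\leq(F+\varepsilon\sigma^2)\|X_\gamma\|^2,
\end{equation}
where $p=I-uu^*$ and $q=I-vv^*$.

Sum \eqref{second} over $\gamma$ and use Proposition \ref{key}. The terms $F^2$ cancel, leaving
$$(1-\sigma^2)F\leq\sum_\gamma\|pX_\gamma q\|^2.$$
Since $pu=0$ and $v^*q=0$, we have $pX_\gamma q=p[X',Y_\gamma]q$. The induction hypothesis for $X'$ now gives
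$$(1-\sigma^2)F\leq\sum_\gamma\|[X',Y_\gamma]\|^2\leq(r+2)(1-\sigma^2).$$
Hence $f(X)=F-r\leq2$.
\end{proof}

\section{The conjectures of Lu and Wenzel and their equivalent forms}\label{s4}

The following three propositions prove Theorem \ref{all}. The deductions are shortened forms of those in \cite[Section 4]{GLLZ20}. The last one goes back to \cite{Lu11,LW16}.

\begin{prop}\label{p1}
Conjectures \ref{c3}, \ref{c4} and \ref{c5} hold. For $2k\leq n^2$, the maximum of $\sum_{i=1}^k\lambda_{2i-1}(T_X)$ over $\|X\|=1$ is $\min\{k+1,n\}$.
\end{prop}

\begin{proof}
Let $\|X\|=1$, and let $E_{ij}$ be the matrix units. Then
$$\Tr T_X=\sum_{i,j}\|[X,E_{ij}]\|^2=2n-2|\Tr X|^2\leq2n.$$
With Theorem \ref{main}, this gives $\sum_{i=1}^r\lambda_i(T_X)\leq\min\{r+2,2n\}$. By Lemma \ref{pair}, $\lambda_{2i-1}(T_X)=\lambda_{2i}(T_X)$. Hence $\sum_{i=1}^k\lambda_{2i-1}(T_X)\leq\min\{k+1,n\}$, and in particular $\lambda_1(T_X)\leq2$. These bounds include the three conjectures.

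For $X=E_{12}$, the matrices $E_{21}$ and $E_{11}-E_{22}$ are eigenvectors with eigenvalue $2$. The matrices $E_{2j}$ and $E_{j1}$ with $j\geq3$ are eigenvectors with eigenvalue $1$. So the maximum is attained.
\end{proof}

\begin{prop}\label{p2}
Conjectures \ref{c2} and \ref{c6} hold.
\end{prop}

\begin{proof}
We may assume that $\|B\|=1$ and that the numbers $b_\alpha=\|B_\alpha\|^2$ satisfy $b_2\geq\dots\geq b_m>0$. Put $b_{m+1}=0$, $e_\alpha=B_\alpha/\|B_\alpha\|$ and $t_\alpha=\|[B,e_\alpha]\|^2$. It suffices to show that
\begin{equation}\label{partial}
\sum_{\alpha=2}^\beta(t_\alpha-1)\leq c\qquad(2\leq\beta\leq m),
\end{equation}
since \eqref{lw} then follows from
$$\sum_{\alpha=2}^mb_\alpha(t_\alpha-1)=\sum_{\beta=2}^m(b_\beta-b_{\beta+1})\sum_{\alpha=2}^\beta(t_\alpha-1)\leq cb_2.$$

Under condition (i), inequality \eqref{partial} with $c=2$ is Theorem \ref{main}. Suppose that (ii) holds too. Let $g_1,\dots,g_l$ be an orthonormal basis of the span of $[B,e_2]^*,\dots,[B,e_\beta]^*$, so that $l\leq\beta-1$. With $\alpha$ running from $2$ to $\beta$, Bessel's inequality gives
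$$\sum_\alpha t_\alpha=\sum_{\alpha,j}|\Tr(g_j[B,e_\alpha])|^2=\sum_{\alpha,j}|\Tr(e_\alpha[B,g_j])|^2\leq\sum_j\|[B,g_j]\|^2.$$
By (ii), the $e_\alpha$ and the $g_j$ together are orthonormal. Theorem \ref{main} therefore gives
$$2\sum_\alpha t_\alpha\leq(\beta-1)+l+2\leq2\beta,$$
which is \eqref{partial} with $c=1$.
\end{proof}

\begin{prop}\label{p3}
Conjecture \ref{c1} holds.
\end{prop}

\begin{proof}
Let $m\geq2$ and $b_\alpha=\|B_\alpha\|^2$. Among the tuples that satisfy the trace condition and $\sum_\alpha b_\alpha=1$, choose one that maximizes $\Delta=\sum_{\alpha,\beta}\|[B_\alpha,B_\beta]\|^2$. A unitary recombination of $B_1,\dots,B_m$ preserves the constraints and $\Delta$. So we may assume that the $B_\alpha$ are orthogonal and that $b_1\geq\dots\geq b_m$.

Put $H=\sum_{\beta\geq2}\|[B_1,B_\beta]\|^2$. Replacing $B_1$ by $\sqrt{1+s}\,B_1$ preserves the trace condition, so
$$\Delta+2sH\leq\Delta(1+sb_1)^2\qquad(s>-1).$$
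Differentiating at $s=0$ gives $H=\Delta b_1$. By Proposition \ref{p2}, $H\leq b_1(b_2+\sum_{\beta\geq2}b_\beta)\leq b_1$. Hence $\Delta\leq1$.
\end{proof}

\begin{rem}\rm
The equivalence (a) holds because all the conjectures are true, but it can also be read off directly. This section derived each conjecture from the bound $f\leq2$. Conversely, let $\|X\|=1$, so that $r=\dim W$ is even. Conjectures \ref{c4} and \ref{c5} give $f(X)=F-r\leq2$ at once. So does Conjecture \ref{c6}, applied to $B=X$ and an orthonormal basis of $W$. For Conjecture \ref{c2}, choose in each eigenspace in $W$ a half-dimensional subspace on which $\Tr([X,Y]Y')$ vanishes. This form also vanishes between different eigenspaces, by Lemma \ref{pair}. Orthonormal bases of the chosen subspaces therefore satisfy (i) and (ii), and \eqref{lw} gives $F/2\leq r/2+1$.
\end{rem}

\end{document}
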